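\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Gr}{\mathbf{G}}
\newcommand{\Cf}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of Shkredov's bound\\ for the energy of convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
Annotation.
\end{center}

{\it\small
We prove that the additive energy of a convex set $A$ is
$O(|A|^{32/13}\log^{10/13}|A|)$. This is Shkredov's bound with a smaller
power of the logarithm. The proof starts from the definition of convexity
and uses no incidence theorem, no eigenvalues and no dyadic pigeonholing.
}

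\section{Introduction}
\label{sec:introduction}

A set $A=\{a_1<\dots<a_n\}\subseteq\R$ is {\it convex} if its gaps
$a_{i+1}-a_i$ strictly increase. Its {\it additive energy} $\E(A)$ counts the
quadruples $(a,b,c,d)\in A^4$ with $a-b=c-d$. Shkredov
\cite[Theorem 1]{s_higher} proved that
$\E(A)\ll|A|^{32/13}\log^{71/65}|A|$. We give a short self--contained proof
of the following slightly stronger statement.

\begin{theorem}\label{t:main}
Every convex set $A\subseteq\R$ with $n$ elements satisfies
\[
    \E(A)\le 19\,n^{\frac{32}{13}}(1+\ln n)^{\frac{10}{13}}\,.
\]
\end{theorem}

The exponent $5/2$ is due to Konyagin and to Garaev (see \cite{Garaev,BHR}),
and $89/36$ was reached in \cite{s_ineq}. The proof in \cite{s_higher}
combines consequences of the Szemer\'edi--Trotter theorem with spectral
estimates for three operators, two dyadic pigeonholings and an optimization
between two bounds. Olmezov \cite{Olmezov} recovered the exponent $32/13$ by
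an elementary analog of the operator method. Longer arguments give smaller
exponents. Bloom \cite{Bloom} obtained $123/50+\eps$. The recent theorem of
Cushman, Demeter and Wu \cite{CDW} on threefold sums supplies, for convex
sets, the input from which the argument of Murphy, Rudnev, Shkredov and
Shteinikov \cite{MRSS} produces $49/20+\eps$. Our concern is the simplicity
of the proof.

Let us describe the argument. Write $r(x)$ for the number of representations
of $x$ as a difference of two elements of $A$, and put
$F(w)=\sum_{a\in A}r^2(a-w)$. In section \ref{sec:triangles} we use the
Cauchy--Schwarz inequality alone to show that {\it every} finite set $A$
satisfies
\begin{equation}\label{f:key_intro}
    \E^{13}(A)\le 2^{18}\,|A|^{13}\Big(\sum_x r^3(x)\Big)^{4}\sum_w F^3(w)\,.
\end{equation}
Both sums on the right are third moments of a convolution with $A$. One
counting lemma, proved in section \ref{sec:preliminaries}, therefore bounds
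both of them, and Theorem \ref{t:main} follows in section
\ref{sec:applications}.

Several ideas here are borrowed. Counting triples of elements up to
translation by means of $\sum_x r^3(x)$ goes back to Schoen and Shkredov
\cite{ss}, and the weighted sum over triangles is that of \cite{s_higher}.
The closest predecessor of (\ref{f:key_intro}) is the spectral lemma of
\cite[section 4]{MRSS}, from which we take the truncation of $r$. That
eigenvalues can be avoided is known from \cite{Olmezov,Bloom}, and the
layer--cake step in section \ref{sec:applications} is standard (see
\cite[section 2]{Bloom}). The counting lemma is also known. Bradshaw, Hanson
and Rudnev \cite{BHR} proved it by Garaev's method of consecutive
representations, which we follow.

There are two simplifications. The main one is the reduction to the single
function $F$. In \cite{s_higher,MRSS} the third side of a triangle is
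classified by its popularity, and two different estimates are then balanced.
Here all popularities are kept together in $F$, and the identity
$\sum_w F(w)=|A|\E(A)$ takes the place of that analysis. Secondly, we give a
weight to every pair of consecutive representations instead of selecting the
close pairs. This yields the third moment directly, without first estimating
level sets.

\section{Definitions}
\label{sec:definitions}

We keep the notation of \cite{s_higher}. Sets are finite subsets of an abelian
group $\Gr$ and are identified with their indicator functions. Put
\[
    (f\circ h)(x)=\sum_y f(y)h(y+x)\,,\qquad
    \|f\|_3=\Big(\sum_x|f(x)|^3\Big)^{1/3}\,.
\]
Thus $(B\circ A)(x)$ counts the solutions of $a-b=x$ with $a\in A$, $b\in B$.
For a set $A$ of size $n\ge1$ write
\[
    r=A\circ A\,,\qquad F=r^2\circ A\,,\qquad
    \E=\E(A)=\sum_x r^2(x)\,,\qquad \E_3=\sum_x r^3(x)\,,
\]
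where powers are pointwise. The function $r$ is even and takes values in
$\{0,1,\dots,n\}$. Let also
\[
    A_s=A\cap(A-s)\,,\qquad \Cf(x,y)=|A_x\cap A_y|\,,\qquad
    L=\sum_{k=1}^n\frac1k\le1+\ln n\,.
\]
For $a,b\in A$ we have
\begin{equation}\label{f:pairs}
    |\{s~:~a,b\in A_s\}|=r(a-b)\,,
\end{equation}
and consequently
\begin{equation}\label{f:triples}
    \sum_{x,y}\Cf^2(x,y)=\sum_{a,b\in A}r^2(a-b)=\E_3\,.
\end{equation}
The constants implied by $\ll$ are absolute.

\section{Preliminaries}
\label{sec:preliminaries}

Convexity of $A$ enters only through the next lemma.

\begin{lemma}\label{l:third}
If $A\subseteq\R$ is a convex set of size $n$, then for every finite
$B\subseteq\R$
\[
    \sum_x(B\circ A)^3(x)\le 29\,nL\,|B|^2\,.
\]
\end{lemma}

\begin{proof}
We may assume that $B=\{b_1<\dots<b_m\}$ is nonempty. For $x\in A-B$ put
$u(x)=(B\circ A)(x)-1$, and list the solutions $(i,j)$ of $a_i-b_j=x$ in order
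of increasing $i$. Then $j$ increases as well. Call the passage from a solution
$(i,j)$ to the next one $(i+k,j+l)$ a {\it step} of {\it length}
$\lambda=k/n+l/m$. The $u(x)$ steps belonging to $x$ have total length at most
$2$, so Jensen's inequality for $\lambda\mapsto\lambda^{-2}$ gives
\begin{equation}\label{f:steps}
    u^3(x)\le4\sum_{\text{steps of }x}\lambda^{-2}\,.
\end{equation}

Every step satisfies $a_{i+k}-a_i=b_{j+l}-b_j$. Since $A$ is convex, the left
side is strictly increasing in $i$ for fixed $k\ge1$. Hence $j,k,l$ determine
$i$, and with it $x$. Thus each pair $(k,l)$ occurs in at most $m$ steps
altogether, and
\[
    \sum_{x\in A-B}u^3(x)
    \le4m\sum_{k=1}^n\sum_{l\ge1}\Big(\frac kn+\frac lm\Big)^{-2}
    \le4m\sum_{k=1}^n\frac{mn}{k}=4nLm^2\,.
\]
Here the sum over $l$ was bounded by the integral over $(0,\infty)$. It remains
to note that $(u+1)^3\le7u^3+1$ for integers $u\ge0$, and that $|A-B|\le nm$.
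\end{proof}

\section{Triangles}
\label{sec:triangles}

We now prove inequality (\ref{f:key_intro}).

\begin{proposition}\label{p:key}
Every set $A\subseteq\Gr$ of size $n\ge1$ satisfies
\[
    \E^{13}\le2^{18}\,n^{13}\,\E_3^4\,\|F\|_3^3\,.
\]
\end{proposition}

\begin{proof}
Put $\Delta=2\E_3/\E$. Let $g(x)=r(x)$ if $r(x)\le\Delta$, and $g(x)=0$
otherwise. Then $g$ is even and
\[
    \sum_{a,c\in A}g(a-c)=\sum_{x\,:\,r(x)\le\Delta}r^2(x)
    \ge\E-\frac{\E_3}{\Delta}=\frac{\E}{2}\,.
\]
We estimate from both sides the sum over triangles
\[
    S=\sum_{a,b,c\in A}g(a-c)\,g(b-c)\,r(a-b)
     =\sum_{c\in A}\sum_s\Big(\sum_{a\in A_s}g(a-c)\Big)^2\,,
\]
whose two forms agree by (\ref{f:pairs}).

For the lower bound, observe that $\sum_{c\in A}g(a-c)=\sum_s g(s)A_s(a)$ for
$a\in A$. Cauchy--Schwarz, first in $a$ and then in $(c,s)$, gives
\[
    \frac{\E^2}{4n}
    \le\sum_{a\in A}\Big(\sum_{c\in A}g(a-c)\Big)^2
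    =\sum_{c\in A}\sum_s g(s)\sum_{a\in A_s}g(a-c)
    \le(n\E)^{1/2}S^{1/2}\,,
\]
that is,
\begin{equation}\label{f:lower}
    S\ge\frac{\E^3}{16n^3}\,.
\end{equation}

For the upper bound, group the triangles according to $x=a-c$ and $y=b-c$.
Cauchy--Schwarz, identity (\ref{f:triples}) and the inequalities
$g^2(x)\le\Delta r(x)$, $g^2(y)\le r^2(y)$ give
\begin{align}
    S^2&=\Big(\sum_{x,y}\Cf(x,y)\,g(x)g(y)r(y-x)\Big)^2\nonumber\\
       &\le\E_3\,\Delta\sum_{x,y}r(x)\,r^2(y)\,r^2(y-x)
        =\frac{2\E_3^2}{\E}\sum_w F^2(w)\,.\label{f:upper}
\end{align}
To see the last equality, expand
$F^2(w)=\sum_{a,a'\in A}r^2(a-w)r^2(a'-w)$ and substitute $x=a-a'$, $y=a-w$.

By (\ref{f:lower}) and (\ref{f:upper}) we have
$\E^7\le2^9n^6\E_3^2\sum_w F^2(w)$. Since $\sum_w F(w)=n\E$, one more
application of Cauchy--Schwarz gives
$\big(\sum_w F^2(w)\big)^2\le n\E\,\|F\|_3^3$. Hence
$\E^{14}\le2^{18}n^{13}\E_3^4\,\E\,\|F\|_3^3$, and we divide by $\E$.
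\end{proof}

\section{Convex sets and sets with few products}
\label{sec:applications}

\begin{proof}[Proof of Theorem \ref{t:main}]
Put $\Lambda=29nL$. By Lemma \ref{l:third},
\begin{equation}\label{f:control}
    \|B\circ A\|_3^3\le\Lambda|B|^2\qquad\text{for all finite }B\,.
\end{equation}
In particular $\E_3\le\Lambda n^2$. The sets $P_t=\{x~:~r(x)\ge t\}$ satisfy
$|P_t|\le\E_3/t^3$ and $r^2=\sum_{t=1}^n(2t-1)P_t$. The triangle inequality
and (\ref{f:control}) give
\[
    \|F\|_3\le\sum_{t=1}^n2t\,\|P_t\circ A\|_3
    \le\sum_{t=1}^n2t\,\Lambda^{1/3}\Big(\frac{\E_3}{t^3}\Big)^{2/3}
    =2L\Lambda^{1/3}\E_3^{2/3}\,.
\]
Substituting this into Proposition \ref{p:key}, we obtain
\begin{equation}\label{f:general}
    \E^{13}\le2^{21}n^{13}L^3\Lambda\,\E_3^6\le(8\Lambda)^7n^{25}L^3\,.
\end{equation}
The right side equals $232^7n^{32}L^{10}$, and $232^7<19^{13}$.
\end{proof}

\begin{remark}\label{r:general}
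Inequality (\ref{f:general}) holds in any abelian group, for any $A$ and
$\Lambda$ satisfying (\ref{f:control}). Up to normalization, (\ref{f:control})
is the condition called control in \cite{Bloom}.
\end{remark}

The same argument covers the other two families of sets whose energies are
estimated in \cite{s_higher}. We count steps along lines of the kind used by
Elekes \cite{Elekes}. Counting close pairs of collinear points in a Cartesian
product is an idea of Solymosi and Tardos \cite{SoT}.

\begin{corollary}
Suppose that $A\subseteq\R\setminus\{0\}$ has $n\ge2$ elements and
$|AA|\le Mn$. Then
\[
    \E(A)\ll M^{\frac{14}{13}}\,n^{\frac{32}{13}}\log^{\frac{10}{13}}n\,.
\]
If instead $|A(A+1)|\le Mn$, then the same bound holds for the multiplicative
energy of $A$.
\end{corollary}

\begin{proof}
Write $AA=\{q_1<\dots<q_N\}$, so that $n\le N\le\min\{Mn,n^2\}$, and let $B$,
$m$, $u$ be as in the proof of Lemma \ref{l:third}. For $\alpha\in A$ and
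$x\in A-B$, the $u(x)+1$ points $(\alpha a,b)$ with $a\in A$, $b\in B$,
$a-b=x$ lie on the line $q=\alpha b+\alpha x$. Listed in order of increasing
$b$, they form $u(x)$ steps $(q_i,b_j)\to(q_{i\pm k},b_{j+l})$ with
$k,l\ge1$, all with the same sign. So (\ref{f:steps}) holds with
$\lambda=k/N+l/m$.

A step determines its line, and hence $\alpha$ and $x$. Thus each pair $(k,l)$
occurs at most $2Nm$ times. Summing over $\alpha$ and $x$ as before, we get
\[
    n\sum_{x\in A-B}u^3(x)\le8N^2m^2\sum_{k=1}^N\frac1k\ll M^2n^2Lm^2\,.
\]
Therefore (\ref{f:control}) holds with $\Lambda\ll M^2nL$, and Remark
\ref{r:general} gives the first claim.

For the second claim, work in the multiplicative group $\R\setminus\{0\}$ and
replace $AA$ by $A(A+1)$. The points $(\alpha(a+1),b)$ with $a/b=x$ lie on the
line $q=\alpha xb+\alpha$, which again has nonzero slope and determines
$\alpha$ and $x$. The rest of the argument is unchanged.
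\end{proof}

\end{document}
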